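\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\res}{\mathfrak{r}}
\newcommand{\be}{\mathsf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step} #1.}

\begin{document}
\title{\sc High contrast homogenisation in nonlinear elastodynamics: finite-amplitude waves and band gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the effective equations for waves of finite amplitude in a hyperelastic composite with locally resonant inclusions. The body is two- or three-dimensional, its period is $\e$, and the stiffness of the inclusions is of order $\e^2$, so that loads of order $\e$ strain the inclusions by an amount of order one. The limit is a two-scale system that couples a linear macroscopic wave equation to quasilinear wave equations in the inclusions. On every compact time interval within its lifespan, and for small $\e$, the composite has an injective motion starting from rest, whose deformation gradient is approximated uniformly with error $O(\e^\kappa)$ for every $\kappa<1$. This range of times is sharp. No viscosity, convexity or smallness of the strain is assumed. For spherical inclusions we construct exact monochromatic waves of the limit system. They are governed by an amplitude-dependent version of Zhikov's function $\beta$, which gives rise to moving band edges and to gap solitons.
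\end{abstract}

\tableofcontents

\section{Introduction}

We study the motion of a hyperelastic body $\Omega\subset\R^d$, $d\in\{2,3\}$, made of a stiff matrix and an $\e$-periodic array of soft inclusions. The deformation $u$ obeys the equations of nonlinear elastodynamics
\begin{equation}\label{micro}
\rho_\e\partial_t^2u-\dv\Bigl(\e^2\chi_\e DW^0(x/\e,\nabla u)+(1-\chi_\e)DW^1(\nabla u)\Bigr)=m_\e f(t,x,x/\e),
\end{equation}
with $u(t,x)=x$ for $x\in\partial\Omega$ and for $t\le0$. Here $\chi_\e$ is the indicator function of the inclusions, $\rho_\e$ is the mass density, $W^0$ and $W^1$ are stored energies, and $m_\e$ is the size of the load. At the contrast $\e^2$ a wave needs about as long to cross one inclusion as to cross the whole body, so the inclusions resonate with macroscopic waves. In the linear theory this opens band gaps \cite{Zhikov,AGMR}, and it is the principle behind locally resonant metamaterials \cite{Liu}. However, a displacement of the size of one period already produces finite strains in the inclusions. Our aim is to describe the composite at such amplitudes.

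\paragraph{Summary and discussion of the results.}
For the static problem, Cherdantsev, Cherednichenko and Neukamm \cite{CCN} obtained a two-scale energy that is quadratic in the matrix and fully nonlinear in the inclusions. They suggested it as a model for waves of finite amplitude. We derive the corresponding dynamics from \eqref{micro}.

In the \textbf{finite strain regime} $m_\e=\e$ the limit consists of a macroscopic displacement $g^1(t,x)$ and a relative displacement $g^0(t,x,y)$ of the reference inclusion $Y^0$. They solve
\begin{equation}\label{limit}
\begin{aligned}
\rho^0\partial_t^2(g^1+g^0)-\dv_yDW^0(y,I+\nabla_yg^0)&=f&&\text{in }\Omega\times Y^0,\\
\partial_t^2\Bigl(\bar\rho\,g^1+\int_{Y^0}\rho^0g^0\,dy\Bigr)-\dv\bigl(\LL_\ho\nabla g^1\bigr)&=\int_Yf\,dy&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\bar\rho$ is the mean density and $\LL_\ho$ is the homogenised tensor of the perforated matrix. The system has a smooth solution up to a time $T_*\in(0,\infty]$ (Theorem~\ref{T:limit}). Our main result, Theorem~\ref{T:main}, states that for $T<T_*$ and small $\e$ problem \eqref{micro} has a solution on $[0,T]$, and that for every $\kappa<1$
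\[
\frac{u_\e-x}{\e}=g^1+\chi_\e g^0(t,x,x/\e)+O(\e^\kappa),\qquad
\nabla u_\e=I+\chi_\e\nabla_yg^0(t,x,x/\e)+O(\e^\kappa).
\]
The errors are uniform up to the interfaces and to $\partial\Omega$. Conversely, $T_*$ is exactly the time up to which the composite moves with uniformly controlled strain and strain rate. We make no claim about weak solutions after $T_*$, or about general ill-prepared initial data.

In the \textbf{small strain regime} $m_\e=o(\e)$ solutions exist on any given time interval once $\e$ is small, and they converge to the solution of the linearisation of \eqref{limit} (Theorem~\ref{T:small}). This derives the usual linear model from nonlinear elastodynamics.

\paragraph{Connection to band gaps.}
In the linear theory a time-harmonic wave sees the effective density $\beta_0(\omega)$, and band gaps occur where it is negative. At finite amplitude a time-harmonic ansatz fails in general, because the inclusions generate higher harmonics. We show that a \emph{circularly polarised} shear wave in an array of spherical inclusions remains exactly monochromatic on the macroscale: the strain pattern in each inclusion simply rotates. The profile $U$ of such a wave solves
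\begin{equation}\label{profile}
\mu_\ho U''+\omega^2\beta(\omega,|U|)\,U=0,\qquad\text{where }\ \beta(\omega,0)=\beta_0(\omega).
\end{equation}
For these waves the gaps persist at finite amplitude, their edges move, and solitary waves can appear inside them (Theorem~\ref{T:gap}).

\paragraph{Methods and previous results.}
Linear high-contrast media are well understood, see \cite{Zhikov,BF,AGMR,Smyshlyaev,Bellieud,ChCo}. The rigorous results at finite strain that we know of, \cite{CC,CCN,DGP}, contain no inertia. Nonlinear resonant metamaterials have been studied by perturbation methods for mass--spring chains \cite{LJ} and by computational homogenisation \cite{vN}. We know of no earlier derivation of their effective equations from quasilinear elastodynamics. The closest singular limit of this kind is the one for thin plates by Abels, Mora and M\"uller \cite{AMM}. Linearisation in the presence of viscosity is treated in \cite{BKK}.

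The main difficulty is to obtain a lifespan independent of $\e$. An energy estimate controls an average over $\e^{-d}$ inclusions, whereas a shock in a single inclusion destroys the solution. Passing from the average to one inclusion costs a factor $\e^{-d/2}$, and the boundary layer limits the accuracy of the usual ansatz to $\e^{1/2}$ in energy. We use the fact that on the scale of a cell the matrix responds statically, while the inclusions communicate only through the matrix. A Green function estimate turns mean square control of the acceleration into control of the matrix in every cell. A second energy estimate, on one inclusion at a time, carries this control into the inclusions. Both steps lose time derivatives, which we recover by interpolation.

Several ingredients are borrowed. Energy estimates based on time derivatives go back to \cite{DH,Koch}, and the splitting of a displacement by harmonic extension is that of \cite{CCN}. The Green function is estimated by the compactness method of Avellaneda and Lin \cite{AL}; see \cite{Russell,Shen,WXZ} for large-scale regularity in perforated media. Circularly polarised waves of finite amplitude in homogeneous solids were found by Carroll \cite{Carroll}, and gap solitons originate in optics \cite{CM}.

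\paragraph{Organisation of the paper.}
Section~\ref{S:setup} describes the composite. Section~\ref{S:main} contains the results on the limit system, on the two regimes and on band gaps. They are proved in Section~\ref{S:proofs}.

\subsection{Notation}
\begin{itemize}
\item $Y=(0,1)^d$, and $\mathrm{GL}^+$ is the set of $d\times d$ matrices with positive determinant.
\item $DW$ and $D^2W$ are derivatives with respect to the matrix argument.
\item Functions in $H^1_0$ are extended by zero, and functions of $y\in Y$ are extended periodically.
\item Constants $c,C,C_k$ do not depend on $\e$ or on the auxiliary parameters $\delta,\tau,t_1$ used below.
\item $a\preceq\delta$ means that $a\le C_\kappa\delta^\kappa$ for every $\kappa<1$.
\end{itemize}

\section{Geometric and constitutive setup}\label{S:setup}

\noindent{\bf The inclusions.} Let $\Omega$ be a bounded domain with smooth boundary. Let $Y^0$ be a non-empty open set with smooth boundary such that $\overline{Y^0}\subset Y$ and $Y^1:=Y\setminus\overline{Y^0}$ is connected. Put
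\[
Z_\e:=\{\xi\in\Z^d:\e(\xi+Y)\subset\Omega\},\qquad\Omega^0_\e:=\bigcup_{\xi\in Z_\e}\e(\xi+Y^0),\qquad\Omega^1_\e:=\Omega\setminus\overline{\Omega^0_\e},
\]
and let $\chi_\e$ be the indicator function of $\Omega^0_\e$.

\smallskip\noindent{\bf The materials.} We assume:
\begin{itemize}
\item[(W1)] $W^0\in C^\infty(\overline{Y^0}\times\mathrm{GL}^+)$ and $W^1\in C^\infty(\mathrm{GL}^+)$ are frame-indifferent.
\item[(W2)] Both vanish at $F=I$ and are bounded below by $c\dist^2(F,\SO(d))$ near $\SO(d)$.
\end{itemize}
There is no growth condition, so the energies may blow up as $\det F\downarrow0$. The tensors $\LL:=D^2W^1(I)$ and $\LL^0(y):=D^2W^0(y,I)$ vanish on skew matrices and are positive definite on symmetric ones. The region of strong ellipticity of the soft material is
\[
\mathcal U:=\bigl\{(y,F)\in\overline{Y^0}\times\mathrm{GL}^+:\ D^2W^0(y,F)(a\otimes b):(a\otimes b)>0\ \text{ for all }a,b\ne0\bigr\}.
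\]
It is relatively open and contains $\overline{Y^0}\times\{I\}$. The density $\rho$ equals a positive function $\rho^0\in C^\infty(\overline{Y^0})$ on $Y^0$ and a constant $\rho^1>0$ on $Y^1$. We set $\rho_\e:=\chi_\e\rho^0(x/\e)+(1-\chi_\e)\rho^1$ and $\bar\rho:=\int_Y\rho\,dy$.

\smallskip\noindent{\bf The homogenised tensor.} For $F\in\R^{d\times d}$ let $\psi_F$ minimise $\int_{Y^1}\LL(F+\nabla\psi):(F+\nabla\psi)$ among periodic $\psi$ with zero mean on $Y^1$. Extend it harmonically to $Y^0$. It is linear in $F$ and smooth on either side of $\partial Y^0$. The tensor
\[
\LL_\ho F:=\int_{Y^1}\LL(F+\nabla\psi_F)\,dy
\]
is symmetric, and $\LL_\ho F:F\ge c|\sym F|^2$, see \cite{OSY}.

\smallskip\noindent{\bf Loads and solutions.} The load $f$ is smooth on $\R\times\overline\Omega\times\overline{Y^i}$ for $i=0,1$, and vanishes for $t\le0$. We call $u$ a \emph{regular solution} of \eqref{micro} on $[0,T]$ if $u-\mathrm{id}\in C^2((-\infty,T];W^{1,\infty}\cap H^1_0(\Omega))$ vanishes for $t\le0$, the determinant $\det\nabla u$ has a positive lower bound, and \eqref{micro} holds in the sense of distributions in $\Omega$. This includes the continuity of the traction across the interfaces.

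\section{Main results}\label{S:main}

\subsection{The two-scale system}

A pair $g=(g^0,g^1)$ is \emph{regular} on $[0,T]$ if it is smooth on $(-\infty,T]\times\overline\Omega\times\overline{Y^0}$, vanishes for $t\le0$, and satisfies
\[
g^0=0\ \text{ for }y\in\partial Y^0,\qquad g^1=0\ \text{ for }x\in\partial\Omega,\qquad(y,I+\nabla_yg^0)\in\mathcal U\ \text{ everywhere}.
\]

\begin{theorem}\label{T:limit}
There is a maximal $T_*\in(0,\infty]$ such that \eqref{limit} has a regular solution on $[0,T]$ for every $T<T_*$. The solution is unique. If $T_*<\infty$, then on $[0,T_*)$ either $\partial_t\nabla_yg^0$ is unbounded or $(y,I+\nabla_yg^0)$ leaves every compact subset of $\mathcal U$.
\end{theorem}

\begin{remark}\label{R:any}
Every regular pair solves \eqref{limit} for some load: define $f$ on $Y^0$ by the first equation, and choose it independent of $y$ on $Y^1$ so that the second one holds. Hence Theorem~\ref{T:main} below covers all smooth motions of the inclusions within $\mathcal U$, however large the strain. The energy of an inclusion need not be stable along the motion.
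\end{remark}

\subsection{Convergence in the finite strain regime $m_\e=\e$}

\begin{theorem}\label{T:main}
Let $m_\e=\e$, and let $(g^0,g^1)$ and $T_*$ be as in Theorem~\ref{T:limit}.
\begin{enumerate}[(a)]
\item (Existence). For each $T<T_*$ there is $\e_0>0$ such that for $\e\le\e_0$ problem \eqref{micro} has a unique regular solution $u_\e$ on $[0,T]$. It is smooth in $t$ with values in $W^{1,\infty}(\Omega)$. Each $u_\e(t,\cdot)$ is a homeomorphism of $\overline\Omega$, of class $W^{2,6}$ in both phases.
\item (Error estimate). For all $k\ge0$ and $\kappa<1$ one has, a.e.\ in $[0,T]\times\Omega$,
\begin{equation}\label{error}
\Bigl|\partial_t^k\Bigl(\frac{u_\e-x}{\e}-g^1-\chi_\e g^0(t,x,\tfrac x\e)\Bigr)\Bigr|
+\Bigl|\partial_t^k\Bigl(\nabla u_\e-I-\chi_\e\nabla_yg^0(t,x,\tfrac x\e)\Bigr)\Bigr|\le C_{k,\kappa,T}\,\e^\kappa.
\end{equation}
\item (Sharpness of the lifespan). Let $T\in(0,\infty)$. Suppose that along a sequence $\e\downarrow0$ there are regular solutions on $[0,T]$ such that, in the inclusions, $\partial_t\nabla u_\e$ is uniformly bounded and $(x/\e\bmod\Z^d,\nabla u_\e)$ stays in a fixed compact subset of $\mathcal U$. Then $T<T_*$.
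\end{enumerate}
\end{theorem}

\begin{remark}
No exponent $\kappa>1$ is possible in \eqref{error} when $g^1\ne0$, since by \eqref{korn} below $\|\nabla u_\e-I\|_{L^2(\Omega^1_\e)}\ge c\|u_\e-x\|_{L^2(\Omega^1_\e)}$, which is of order $\e$. Note also that \eqref{limit} contains $W^0$ itself, whereas the static limit in \cite{CCN} contains its quasiconvex envelope. By \eqref{error}, no finer microstructure forms before $T_*$.
\end{remark}

\subsection{Convergence in the small strain regime $m_\e=o(\e)$}

\begin{theorem}\label{T:small}
Let $0<m_\e=o(\e)$ and $T<\infty$. The system \eqref{limit} with $\LL^0\nabla_yg^0$ in place of $DW^0(y,I+\nabla_yg^0)$ has a smooth solution $(g^0,g^1)$ for all times. For small $\e$ problem \eqref{micro} has a unique regular solution on $[0,T]$, and for all $k\ge0$ and $\kappa<1$
\[
\Bigl|\partial_t^k\Bigl(\frac{u_\e-x}{m_\e}-g^1-\chi_\e g^0(t,x,\tfrac x\e)\Bigr)\Bigr|\le C_{k,\kappa,T}\Bigl(\e+\frac{m_\e}{\e}\Bigr)^\kappa\qquad\text{in }[0,T]\times\Omega.
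\]
\end{theorem}

\subsection{Band gaps at finite amplitude}

\begin{assumption}\label{A:sym}
Let $d=3$, let $\LL$ be isotropic, and let $Y^0$ be a ball concentric with $Y$. With $y$ measured from its centre, $\rho^0(Qy)=\rho^0(y)$ and $W^0(Qy,QFQ^T)=W^0(y,F)$ for all $Q\in\mathrm O(3)$.
\end{assumption}

Let $\be_1,\be_2,\be_3$ be the standard basis and $R_\alpha$ the rotation by $\alpha$ about $\be_3$. The symmetric map $a\mapsto\LL_\ho(a\otimes\be_3)\be_3$ commutes with $R_{\pi/2}$, so it acts on $\be_3^\perp$ as a scalar $\mu_\ho>0$. Let $\phi_j$ be the Dirichlet eigenfunctions, $-\dv(\LL^0\nabla\phi_j)=\omega_j^2\rho^0\phi_j$ in $Y^0$, orthonormal with weight $\rho^0$. Zhikov's function is
\[
\beta_0(\omega):=\bar\rho+\sum_{j:\,c_j\ne0}\frac{\omega^2c_j^2}{\omega_j^2-\omega^2},\qquad c_j:=\int_{Y^0}\rho^0\phi_j\cdot\be_1\,dy.
\]
For $\omega>0$ it has positive derivative between its poles, so its zeros are the upper edges of the linear band gaps. Let $\omega_s>0$ be the supremum of those $\omega$ for which
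\begin{equation}\label{subsonic}
\LL^0(y)(a\otimes b):(a\otimes b)>\omega^2\rho^0(y)|y|^2\qquad\text{for all }y\in\overline{Y^0},\ |a|=|b|=1.
\end{equation}
A pattern rotating with angular speed $\omega<\omega_s$ is thus subsonic throughout the inclusion.

\begin{theorem}\label{T:gap}
Under Assumption~\ref{A:sym} there is a set $\mathcal N$ without accumulation points in $[0,\omega_s)$ with the following property. For each compact interval $\Lambda\subset(0,\omega_s)\setminus\mathcal N$ there exist $s_0>0$ and smooth functions $G(\omega,U,y)$ and $\beta(\omega,s)$, defined for $\omega\in\Lambda$, $U\in\be_3^\perp$, $|U|,|s|\le s_0$ and $y\in\overline{Y^0}$, such that $\beta$ is even in $s$, $\beta(\omega,0)=\beta_0(\omega)$, and:
\begin{enumerate}[(a)]
\item (Exact waves). For a smooth profile $U$ with values in $\be_3^\perp$ and $|U|\le s_0$, the pair
\begin{equation}\label{wave}
g^1=R_{\omega t}U(x_3),\qquad g^0=G(\omega,g^1,y)
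\end{equation}
satisfies the differential equations \eqref{limit} with $f=0$ if and only if $U$ solves \eqref{profile}.
\item (Realisation in the composite). Given such a wave on $\Omega$ and $\Omega'\Subset\Omega$, there is a load with $T_*=\infty$ such that on $\{t\ge1\}\times\Omega'$ the load vanishes and the solution of \eqref{limit} equals \eqref{wave}. In particular \eqref{error} holds for every $T$.
\item (Persistence of gaps). If $\beta(\omega,\cdot)<0$ on $[0,s_1]$, every solution of \eqref{profile} on a half-line with $|U|\le s_1$ decays exponentially.
\item (Band edges and solitons). Let $\beta_0(\omega_+)=0$ with $\omega_+$ in the interior of $\Lambda$, and put $\beta_2:=\frac12\partial_s^2\beta(\omega_+,0)$. For $(\omega,s)$ near $(\omega_+,0)$, $s\neq0$, a travelling wave $g^1=sR_{\omega t-kx_3}\be_1$ of the form \eqref{wave} with real $k$ exists if and only if
\[
\omega\ge\omega_+(s),\qquad\text{where }\ \omega_+(s)=\omega_+-\frac{\beta_2}{\beta_0'(\omega_+)}\,s^2+O(s^4).
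\]
If $\beta_2>0$, then for every $\omega<\omega_+$ close to $\omega_+$ equation \eqref{profile} has a non-zero solution that decays exponentially as $|x_3|\to\infty$.
\end{enumerate}
There are composites for which $\beta_0$ has a zero $\omega_+\in(0,\omega_s)\setminus\mathcal N$, and both signs of $\beta_2$ occur.
\end{theorem}

The examples have a heavy stiff core in a softer coating, like the resonators of \cite{Liu}. The amplitude $s_0$ may be small, but it does not depend on $\e$.

\section{Proofs}\label{S:proofs}

Section~\ref{S:abstract} collects tools used for both \eqref{micro} and \eqref{limit}. Theorem~\ref{T:limit} is proved in Section~\ref{S:plimit}, the convergence theorems in Sections~\ref{S:matrix} and~\ref{S:pmain}, and Theorem~\ref{T:gap} in Section~\ref{S:pgap}.

\subsection{Energy estimates, interpolation and regularisation}\label{S:abstract}

Functions of time are defined on $(-\infty,t_1]$ with $t_1\le T$. Solutions and loads vanish for $t\le0$, and all estimates are uniform in $t$.

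Let $V\subset H$ be Hilbert spaces and $\Xi$ a measure space. Let $\D:V\to L^2(\Xi;\R^{d\times d})$ be linear, with $\|v\|_V^2=\|v\|_H^2+\|\D v\|_{L^2}^2$. Our problems have the form
\begin{equation}\label{abstract}
(P_\tau\varphi,\zeta)_H+(S(\D\varphi),\D\zeta)=\ell(\zeta)\qquad\forall\zeta\in V,
\end{equation}
with $\tau=0$ and $P_0:=\partial_t^2$. The stress $S$ may depend on the point of $\Xi$. To construct solutions we regularise the inertia. For $\tau>0$ let $z$ solve $z+\tau^2\partial_t^2z=\varphi$ with $z=0$ for $t\le0$, and set $P_\tau\varphi:=\partial_t^2z=\tau^{-2}(\varphi-z)$. The operator $P_\tau$ commutes with $\partial_t$, and by Duhamel's formula
\begin{equation}\label{P}
P_\tau\varphi(t)=\partial_t^2\varphi(t)-\tau\int_0^t\sin\Bigl(\frac{t-s}{\tau}\Bigr)\partial_t^4\varphi(s)\,ds.
\end{equation}
A time-dependent field $A$ of symmetric linear maps on $\R^{d\times d}$ is called \emph{$M$-admissible} if $|A|+|\partial_tA|\le M$ and the G\aa rding inequality holds:
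\begin{equation}\label{garding}
(A\D v,\D v)+M\|v\|_H^2\ge M^{-1}\|v\|_V^2\qquad\forall v\in V.
\end{equation}

\begin{lemma}\label{L:energy}
Let $\tau\ge0$ and $4M\tau^2\le1$.
\begin{enumerate}[(a)]
\item If $A$ is $M$-admissible and $w\in C^2(V)$ satisfies $(P_\tau w,\zeta)_H+(A\D w,\D\zeta)=\ell(\zeta)$ for all $\zeta\in V$, then
\[
\|w(t)\|_V^2\le C(M,T)\int_0^t\|\partial_t\ell\|_{V^*}^2\,ds.
\]
\item Let $\varphi$ solve \eqref{abstract}, with $\|\partial_t^k\ell\|_{V^*}\le C_k$ for all $k$ and with $A:=DS(\D\varphi)$ $M$-admissible. Suppose that there is a weight $\lambda\ge0$ on $\Xi$ such that $\varphi\in C^\infty(V)$, $\lambda\D\varphi\in C^\infty(L^\infty)$ and
\[
\lambda|\partial_t\D\varphi|\le M,\qquad|D^mS(\D\varphi)|\le C_m\lambda^{m-1}\quad(m\ge2).
\]
Then each $\|\partial_t^k\varphi\|_V$ is bounded in terms of $k$, $T$ and these constants.
\end{enumerate}
\end{lemma}

\begin{proof}
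(a) Let $z$ correspond to $w$ as above, and put $K:=\|\partial_tz\|_H^2+\tau^2\|\partial_t^2z\|_H^2$. Then $2(P_\tau w,\partial_tw)_H=\partial_tK$, and testing with $\partial_tw$ gives
\[
K+(A\D w,\D w)=2\ell(w)+\int_0^t\bigl((\partial_tA\,\D w,\D w)-2(\partial_t\ell)(w)\bigr)\,ds.
\]
Add the inequality $M\|w\|_H^2\le2MT\int_0^tK\,ds+2M\tau^2K$. Now use \eqref{garding}, the bound $\|\ell\|_{V^*}^2\le T\int_0^t\|\partial_t\ell\|_{V^*}^2$, and Gronwall's lemma for $K+\|w\|_V^2$.

(b) For $k\ge1$ write $\partial_t^kS(\D\varphi)=A\D\partial_t^k\varphi+R_k$, and put $q:=\partial_t\D\varphi$. Then $\partial_tR_k$ is a sum of terms
\[
D^mS(\D\varphi)[\partial_t^{j_1}q,\dots,\partial_t^{j_m}q],\qquad m\ge2,\quad n:=j_1+\dots+j_m=k+1-m\le k-1.
\]
Fix a point of $\Xi$. The Gagliardo--Nirenberg inequality on $(-\infty,t)$ reads $\|\partial_t^jq\|_{L^{2n/j}}\le C\|q\|_{L^\infty}^{1-j/n}\|\partial_t^nq\|_{L^2}^{j/n}$. With H\"older's inequality it bounds the $L^2(0,t)$ norm of each term by
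\[
C\bigl(\lambda\|q\|_{L^\infty(0,t)}\bigr)^{m-1}\|\partial_t^nq\|_{L^2(0,t)}\le C\|\partial_t^{k-1}q\|_{L^2(0,t)}.
\]
Integration over $\Xi$ gives $\int_0^t\|\partial_tR_k\|_{L^2}^2\le C\int_0^t\|\partial_t^k\varphi\|_V^2$. Apply (a) to $\partial_t^k\varphi$ and use Gronwall's lemma. The case $k=0$ follows by integration in time.
\end{proof}

We recover lost derivatives by the Landau--Kolmogorov inequality on a half-line, which holds for any seminorm:
\begin{equation}\label{LK}
\sup_t\|\partial_t^mv\|\le C_k\bigl(\sup_t\|v\|\bigr)^{1-m/k}\bigl(\sup_t\|\partial_t^kv\|\bigr)^{m/k},\qquad0\le m<k.
\end{equation}

\begin{lemma}\label{L:interp}
\begin{enumerate}[(a)]
\item If $\|v\|\preceq\delta$ and $\|\partial_t^kv\|\le C_k\delta^{-2}$ for all $k$, then $\|\partial_t^mv\|\preceq\delta$ and $\|\partial_t^mP_\tau v\|\preceq\delta$ for all $m$ and $\tau\le1$.
\item Let $O\subset\R^d$ be open, with $|O\cap B_r(y)|\ge cr^d$ for $y\in O$ and $r\le1$. Suppose that $\|v\|_{C^{1/2}(O)}\le a$ and $\sup_y\|\partial_t^kv\|_{L^2(O\cap B_1(y))}\le b$, where $k>(d+1)m$. Then $\|\partial_t^mv\|_{L^\infty(O)}\le Ca^{1-m/k}b^{m/k}$.
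\end{enumerate}
\end{lemma}

\begin{proof}
For (a) take $k$ large in \eqref{LK} and use \eqref{P}. For (b) let $v_j(t)$ be the mean of $v$ over $O\cap B_{2^{-j}}(y)$, $j\ge0$, and let $v_{-1}:=0$. Then $|v_j-v_{j-1}|\le C2^{-j/2}a$ and $|\partial_t^k(v_j-v_{j-1})|\le C2^{jd/2}b$. Apply \eqref{LK} and sum over $j$. The series converges because $k-m>dm$.
\end{proof}

\begin{lemma}\label{L:ode}
Let $\tau,\sigma>0$. Let $X\subset V$ and $\widehat X\subset V^*$ be Banach spaces, with $X$ embedded in $\widehat X$ by the product of $H$. Let $\ell\in C^\infty(\widehat X)$, and let $\bar\varphi\in C^\infty(X)$ vanish for $t\le0$. Suppose that $N(\varphi):=(S(\D\varphi),\D\,\cdot)$ is a smooth map into $\widehat X$ near the tube $\bigcup_{t\le T}\{\|\varphi-\bar\varphi(t)\|_X\le\sigma\}$, that $N(0)=0$, and that $\tau^{-2}+N'(\varphi):X\to\widehat X$ has a uniformly bounded inverse on the tube. Then \eqref{abstract} has a smooth $X$-valued solution, which can be continued in $t\le T$ as long as $\|\varphi-\bar\varphi\|_X\le\sigma$.
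\end{lemma}

\begin{proof}
After one differentiation, \eqref{abstract} becomes the ordinary differential equation
\[
\partial_t\varphi=\bigl(\tau^{-2}+N'(\varphi)\bigr)^{-1}(\partial_t\ell+\tau^{-2}\partial_tz),\qquad\tau^2\partial_t^2z=\varphi-z
\]
for $(\varphi,z,\partial_tz)\in X^3$. Its right-hand side is smooth, and it grows at most linearly while $\varphi$ is in the tube.
\end{proof}

Finally we recall two standard facts about strongly elliptic systems, both obtained by freezing the coefficients (see \cite{ADN} for the second).
\begin{itemize}
\item[(E)] For each compact $\mathcal K\subset\mathcal U$ there is $\delta_0>0$ with the following property. Let $F$ be Lipschitz on $Y^0$ with graph in $\mathcal K$, and let $\|A-D^2W^0(\cdot,F)\|_{L^\infty}\le\delta_0$. Then $A$ satisfies G\aa rding's inequality on $H^1_0(Y^0)$, and for $v\in W^{2,6}(Y^0)$
\[
\|v\|_{W^{2,6}(Y^0)}\le C\bigl(\|A_{ijkl}\partial_j\partial_lv_k\|_{L^6(Y^0)}+\|v\|_{L^6(Y^0)}+\|v\|_{W^{11/6,6}(\partial Y^0)}\bigr).
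\]
The constants depend on $F$ only through $\mathcal K$ and its Lipschitz constant.
\end{itemize}
Since $d\le3$, we have $H^1\subset L^6$, and $W^{1,6}$ is an algebra contained in $C^{1/2}$. If $A$ is bounded in $W^{1,6}$, we may therefore use $\dv(A\nabla v)$ on the right-hand side in (E): the difference is at most $C\|\nabla v\|_{L^\infty}$ and is absorbed by interpolation.

\subsection{Proof of Theorem~\ref{T:limit}: the two-scale system}\label{S:plimit}

The system \eqref{limit}, with $P_\tau$ in place of $\partial_t^2$, has the form \eqref{abstract} for
\[
V=L^2(\Omega;H^1_0(Y^0))\times H^1_0(\Omega),\qquad\|v\|_H^2=\iint_{\Omega\times Y}\rho|v^1+v^0|^2,\qquad\D v=(\nabla_yv^0,\nabla v^1).
\]
Here $\Xi$ is the disjoint union of $\Omega\times Y^0$, where we take $\lambda=1$, and of $\Omega$, where $S$ is linear and $\lambda=0$. For fixed $x$ the first equation in \eqref{limit} also has the form \eqref{abstract}, with $V=H^1_0(Y^0)$ and load $f-\rho^0P_\tau g^1$. We call it the cell problem. Put
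\[
X:=C(\overline\Omega;W^{2,6}\cap H^1_0(Y^0))\times(H^2\cap H^1_0(\Omega)),\qquad\widehat X:=C(\overline\Omega;L^6(Y^0))\times L^2(\Omega).
\]

\step1 A priori bounds.

Let $g\in C^\infty(X)$ be a solution with small $\tau\ge0$. Suppose that $(y,I+\nabla_yg^0)$ stays in a compact subset of $\mathcal U$, that $|\partial_t\nabla_yg^0|\le C$, and that (E) applies to $A=D^2W^0(y,I+\nabla_yg^0)$ uniformly in $(t,x)$. Lemma~\ref{L:energy}(b) bounds every $\partial_t^kg$ in $V$. By \eqref{P} and the second equation, every $\partial_t^kg^1$ is then bounded in $H^2(\Omega)\subset C(\overline\Omega)$. Hence Lemma~\ref{L:energy}(b) applies to each cell problem. Next, (E) bounds $g^0$ in $W^{2,6}(Y^0)$, and Lemma~\ref{L:interp}(b) applies to $\nabla_yg^0$. Altogether,
\begin{equation}\label{apriori}
\|g\|_X+\|\partial_t^kg^1\|_{H^2}+\|\partial_t^k\nabla_yg^0\|_{L^\infty}\le C_k\qquad\forall k.
\end{equation}

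\step2 Smoothness.

Let $\tau=0$. We claim that a solution $g\in C(X)$ which satisfies \eqref{apriori} and stays in a compact subset of $\mathcal U$ is smooth, with bounds on all derivatives. For fixed $x$ and $k\ge1$,
\[
\dv_y(A\nabla_y\partial_t^kg^0+R_k)=\rho^0\partial_t^{k+2}(g^0+g^1)-\partial_t^kf,
\]
where $A$ is bounded in $C^{1/2}$ and $R_k$ contains only lower time derivatives. Schauder estimates and induction on $k$ bound all $\partial_t^kg^0$ in $C^{1,1/2}(\overline{Y^0})$. Repeating the induction, each time starting from the undifferentiated equation in non-divergence form, bounds them in $C^{m,1/2}$ for $m=2,3,\dots$ Thus $g^0(\cdot,x,\cdot)$ is bounded in the space $\mathcal S$ of smooth functions of $(t,y)$ that vanish for $t\le0$. By interpolation it is continuous in $x$ with values in $\mathcal S$.

For a linear cell problem with smooth strongly elliptic coefficients, Lemma~\ref{L:energy}(a), differentiation in $t$ and elliptic regularity bound the solution in $\mathcal S$ in terms of the load. Difference quotients of $g^0$ in $x$ solve such problems. Taking them repeatedly shows that if all $\partial_t^kg^1$ are $C^m$ in $x$, then $g^0\in C^m(\overline\Omega;\mathcal S)$. The second equation then gives $\partial_t^kg^1\in W^{m+2,6}(\Omega)\subset C^{m+1}(\overline\Omega)$. Induction from $m=0$ proves the claim.

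\step3 Perturbation of an approximate solution.

Let $\bar g$ be a regular pair on $[0,T]$. Suppose that on $[0,T']$, $T'\le T$, it solves \eqref{limit} up to errors whose $k$-th time derivatives are bounded by $C_k\delta$. We claim that for small $\delta$ there is a regular solution $g$ on $[0,T']$, with all derivatives bounded independently of $\delta$, such that $e:=g-\bar g$ satisfies
\begin{equation}\label{pert}
\|e\|_X+\|\partial_t^ke^1\|_{H^2}+\|\partial_t^k\nabla_ye^0\|_{L^\infty}\preceq\delta\qquad\forall k.
\end{equation}

Take $0<\tau\le\delta$ and apply Lemma~\ref{L:ode} with $\sigma=\delta^{3/4}$. To invert $\tau^{-2}+N'(g)$, solve in $V$ by the Lax--Milgram lemma. The second equation puts the macroscopic component in $H^2$. The first is then a coercive Dirichlet problem depending continuously on $x$, to which (E) applies.

As long as
\begin{equation}\label{boot0}
\|e\|_X+\|\partial_t\nabla_ye^0\|_{L^\infty}\le\delta^{3/4},
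\end{equation}
Step 1 gives \eqref{apriori}. The difference $e$ solves a linear system with the admissible coefficient $\int_0^1DS(\D\bar g+s\D e)\,ds$. By \eqref{P}, its load is $O(\delta)$ with all time derivatives. Lemmas~\ref{L:energy}(a) and~\ref{L:interp}(a) give $\|\partial_t^ke\|_V\preceq\delta$, and the second equation gives $\|\partial_t^ke^1\|_{H^2}\preceq\delta$. The same two lemmas, applied to each cell problem, give $\sup_x\|\partial_t^ke^0\|_{H^1(Y^0)}\preceq\delta$. Now (E) and Lemma~\ref{L:interp}(b) yield \eqref{pert}. For small $\delta$ this strictly improves \eqref{boot0}, so the solution $g_\tau$ exists on $[0,T']$.

For $\tau'<\tau$, the function $(P_\tau-P_{\tau'})g_{\tau'}$ and its time derivatives are $O(\tau)$, by \eqref{P} and \eqref{apriori}. The preceding estimates therefore give \eqref{pert} for $g_\tau-g_{\tau'}$, with $\tau$ in place of $\delta$. Hence $g_\tau$ converges as $\tau\downarrow0$, and by Step 2 the limit is the required solution.

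\step4 Conclusion.

Suppose that a regular solution exists on $[0,T_1]$, which is trivially so for $T_1=0$. Extend it smoothly in time, keeping the boundary conditions. The error in \eqref{limit} vanishes for $t\le T_1$, so Step 3 applies with $T'=T_1+\delta$. The solution therefore continues beyond $T_1$.

If two regular solutions agree up to some time, they are uniformly close in $C^1$ slightly longer. Their difference then solves a homogeneous linear problem with admissible coefficient, and vanishes by Lemma~\ref{L:energy}(a). This proves uniqueness.

Finally, suppose that $T_*<\infty$ and that both alternatives fail. Then $A$ is Lipschitz in time, so $|A(t)-A(t_0)|\le\delta_0$ on $[t_0,T_*)$ for some $t_0<T_*$. Hence (E) holds uniformly on $[0,T_*)$. By Steps 1 and 2 the solution is regular on $[0,T_*]$ and can be continued, a contradiction.\qed

\subsection{A pointwise estimate for the perforated matrix}\label{S:matrix}

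Following \cite{CCN}, write $v\in H^1_0(\Omega)$ as $v=v^1+v^0$, where $v^1$ equals $v$ in $\Omega^1_\e$ and is harmonic in $\Omega^0_\e$. Then $v^0\in H^1_0(\Omega^0_\e)$. Harmonic extension is bounded from $H^1(Y^1)$ to $H^1(Y)$ and preserves affine maps. Korn's inequality on $Y^1$ therefore gives
\begin{equation}\label{ext}
\|\sym\nabla v^1\|_{L^2(\e(\xi+Y))}\le C\|\sym\nabla v\|_{L^2(\e(\xi+Y^1))},\qquad\xi\in Z_\e.
\end{equation}
Put $a_\e(v,\zeta):=\int_{\Omega^1_\e}\LL\nabla v:\nabla\zeta$. By Korn's inequality in $H^1_0(\Omega)$ and by scaling,
\begin{equation}\label{korn}
\|v^1\|_{H^1(\Omega)}^2\le Ca_\e(v,v),\qquad\|v^0\|_{L^2(\Omega)}\le C\bigl(\|v\|_{L^2(\Omega)}+\e\|\nabla v^1\|_{L^2(\Omega)}\bigr).
\end{equation}
So $a_\e$ is coercive on $V^1_\e:=\{v:v=v^1\}$. We define the boundary strip and a cell-scale norm by
\[
\Sigma_\e:=\{x\in\Omega:\dist(x,\partial\Omega)<2\e\},\qquad
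[v]_x^2:=\e^{-d}\int_{B_\e(x)}\bigl(|v|^2+|\e\nabla v|^2\bigr),\qquad[v]:=\sup_{x\in\overline\Omega}[v]_x.
\]

\begin{lemma}\label{L:green}
Suppose that $v\in H^1_0(\Omega)$ satisfies
\[
|a_\e(v,\zeta)|\le\sigma\bigl(\|\nabla\zeta\|_{L^{3/2}(\Omega)}+\e^{-1}\|\nabla\zeta\|_{L^1(\Sigma_\e)}\bigr)\qquad\forall\zeta\in V^1_\e.
\]
Then $[v^1]\le C_\eta\e^{-\eta}\sigma$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Let $\eta<1/2$. Call $w\in V^1_\e$ a solution in a ball $B$ if $a_\e(w,\zeta)=0$ for all $\zeta\in H^1_0(\Omega\cap B)$. All balls are centred in $\overline\Omega$.

\step1 Decay. We claim that a solution in $B_R$ satisfies
\begin{equation}\label{decay}
\|\nabla w\|_{L^2(B_r)}\le C(r/R)^{d/2-\eta}\|\nabla w\|_{L^2(B_R)},\qquad\e\le r\le R\le\operatorname{diam}\Omega.
\end{equation}
By iteration it suffices to find $\theta\le1/8$ and $K$ such that \eqref{decay} holds with $C=1$ and $r=\theta R$ whenever $K\e\le R\le1/K$.

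Suppose that for a given $\theta$ there is no such $K$. After rescaling we obtain solutions $w_n$ in $B_1$ with $\|\nabla w_n\|_{L^2(B_1)}=1$ and $\|\nabla w_n\|_{L^2(B_\theta)}>\theta^{d/2-\eta}$. The periods tend to zero, and along a subsequence the rescaled domains $\Omega_n$ converge to a set $\Omega_\infty$, which is $\R^d$ or a half-space. Modulo constants, $w_n\to w$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. The limit is constant on $B_1\setminus\overline{\Omega_\infty}$. By the homogenisation theorem for perforated media \cite{OSY}, $\dv(\LL_\ho\nabla w)=0$ in $B_1\cap\Omega_\infty$. Hence $|\nabla w|\le C$ in $B_{1/2}$.

Let $\vartheta$ be a cut-off function for $B_{2\theta}$ in $B_{3\theta}$. Let $c_n$ be the mean of $w_n$ over $B_{4\theta}$ if $B_{3\theta}\subset\Omega_n$, and $c_n:=0$ otherwise. In the latter case $w_n$ vanishes on a fixed fraction of $B_{4\theta}$. Test with $\vartheta^2(w_n-c_n)$, then use \eqref{ext} and Korn's second inequality on $B_\theta$. For large $n$ this gives
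\[
\|\nabla w_n\|_{L^2(B_\theta)}\le C\theta^{-1}\|w_n-c_n\|_{L^2(B_{3\theta})}\le C\theta^{-1}\inf_{c\in\R^d}\|w_n-c\|_{L^2(B_{4\theta})}.
\]
The limit of the right-hand side is at most $C\theta^{d/2}$, with $C$ independent of $\theta$. For small $\theta$ this is a contradiction.

\step2 The Green function.

Fix $x_0\in\overline\Omega$. By the Sobolev inequality, the mean of $w\in H^1_0(\Omega)$ over $B_r(x_0)$ is at most $Cr^{1-d/2-\eta}\|\nabla w\|_{L^2(\Omega)}$. If $w$ is a solution in $B_r(x_0)$, then \eqref{decay} and Poincar\'e's inequality on dyadic balls give
\begin{equation}\label{point}
[w]_{x_0}\le Cr^{1-d/2-\eta}\|\nabla w\|_{L^2(\Omega)}.
\end{equation}
For $r=\e$ this holds for every $w\in H^1_0(\Omega)$.

Choose a linear functional $\pi$ with $|\pi(\zeta)|\le[\zeta]_{x_0}$ and $\pi(v^1)=[v^1]_{x_0}$. Define $\Gamma\in V^1_\e$ by $a_\e(\Gamma,\zeta)=\pi(\zeta^1)$ for all $\zeta\in H^1_0(\Omega)$. By \eqref{point}, $\|\nabla\Gamma\|_{L^2}\le C\e^{1-d/2-\eta}$.

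For $r\ge4\e$ let $E:=\nabla\Gamma\,1_{\Omega\setminus B_r(x_0)}$, and define $w\in V^1_\e$ by $a_\e(w,\zeta)=\int E:\nabla\zeta^1$. The extension acts cell by cell, so $w$ is a solution in $B_{r/2}(x_0)$. Hence
\[
\|E\|_{L^2}^2=a_\e(w,\Gamma)=\pi(w)\le Cr^{1-d/2-\eta}\|E\|_{L^2}.
\]
If $|x-x_0|=2r$, then $\Gamma$ is a solution in $B_r(x)$, and we apply \eqref{decay} there. Together with the global bound for $|x-x_0|<8\e$, this yields
\[
\e^{-d/2}\|\nabla\Gamma\|_{L^2(B_\e(x))}\le C\e^{-\eta}(|x-x_0|+\e)^{1-d}\qquad\forall x\in\overline\Omega.
\]
Since $\frac32(d-1)\le d$ and $|\Sigma_\e\cap B_r|\le C\e r^{d-1}$, we obtain
\[
\|\nabla\Gamma\|_{L^{3/2}(\Omega)}+\e^{-1}\|\nabla\Gamma\|_{L^1(\Sigma_\e)}\le C\e^{-\eta}(1+|\log\e|).
\]
As $[v^1]_{x_0}=a_\e(v,\Gamma)$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:main} and~\ref{T:small}: convergence}\label{S:pmain}

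Fix $T<T_*$ and write $u=x+\e\varphi$. Then \eqref{micro} is \eqref{abstract} with $V=H^1_0(\Omega)$, $H=L^2(\Omega,\rho_\e dx)$, $\ell(\zeta)=\int f(t,x,x/\e)\cdot\zeta$, and
\[
\begin{aligned}
&\D=\e\nabla,&&S(E)=DW^0(x/\e,I+E),&&\lambda=1&&\text{in }\Omega^0_\e,\\
&\D=\nabla,&&S(E)=\e^{-1}DW^1(I+\e E),&&\lambda=\e&&\text{in }\Omega^1_\e.
\end{aligned}
\]
Note that $\lambda\D=\e\nabla$ in both phases. Take $\theta_\e\in C^\infty_c(\Omega)$ with $\theta_\e=1$ in $\Omega\setminus\Sigma_\e$ and $|\nabla^j\theta_\e|\le C_j\e^{-j}$, and define
\[
\bar\varphi:=g^1+\e\theta_\e\psi_{\nabla g^1}(x/\e)+\chi_\e g^0(t,x,x/\e),\qquad\bar A:=DS(\D\bar\varphi).
\]
Then
\begin{equation}\label{ansatz}
\e\nabla\bar\varphi=\chi_\e\nabla_yg^0(t,x,x/\e)+O(\e).
\end{equation}
Within each phase the remainder stays $O(\e)$ under any number of derivatives $\partial_t$ and $\e\nabla$. For $0\le\tau\le\e$ define the residual $\res(\zeta):=(P_\tau\bar\varphi,\zeta)_H+(S(\D\bar\varphi),\D\zeta)-\ell(\zeta)$.

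\begin{lemma}\label{L:res}
The restriction of $\partial_t^k\res$ to $H^1_0(\Omega^0_\e)$ is a function bounded by $C_k\e$. Moreover,
\[
|\partial_t^k\res(\zeta)|\le C_k\bigl(\e\|\nabla\zeta\|_{L^1(\Omega)}+\|\nabla\zeta\|_{L^1(\Sigma_\e)}\bigr)\qquad\forall\zeta\in H^1_0(\Omega).
\]
\end{lemma}

\begin{proof}
By \eqref{P} we may take $\tau=0$. All expressions below can be differentiated in time, so we consider $k=0$. In the inclusions, \eqref{ansatz} gives $\e\dv S(\D\bar\varphi)=\dv_yDW^0(y,I+\nabla_yg^0)+O(\e)$. The first claim follows from the first equation in \eqref{limit}.

For the second claim set
\[
p:=\rho\,\partial_t^2(g^1+g^0)-f,\qquad q:=1_{Y^1}\LL(\nabla g^1+\nabla_y\psi_{\nabla g^1}).
\]
The stress in the inclusions contributes at most $C\e\|\nabla\zeta\|_{L^1}$. In the matrix $\nabla\bar\varphi$ is bounded and $S(\D\bar\varphi)=\LL\nabla\bar\varphi+O(\e)$. By Poincar\'e's inequality in $\Omega$ and in $\Sigma_\e$, the residual therefore equals
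\[
\int_\Omega p(t,x,x/\e)\cdot\zeta+q(t,x,x/\e):\nabla\zeta\,dx
\]
up to an error of the required size. By the second equation in \eqref{limit}, this integral vanishes if $p$ and $q$ are replaced by their means $\bar p$ and $\bar q=\LL_\ho\nabla g^1$ over $Y$.

Solve $\Delta_y\alpha=p-\bar p$ and $\Delta_y\gamma=q-\bar q$ periodically, and put $B_{ijk}:=\partial_{y_k}\gamma_{ij}-\partial_{y_j}\gamma_{ik}$. Since $\dv_yq=0$, we have $\partial_{y_k}B_{ijk}=q_{ij}-\bar q_{ij}$. The fields $\nabla_y\alpha$ and $B$ are bounded, together with their derivatives in $(t,x)$. For a function $h(x,y)$ evaluated at $y=x/\e$ one has $\partial_{y_k}h=\e\partial_k[h(x,x/\e)]-\e\partial_{x_k}h$. Insert this and integrate by parts. The term containing $B_{ijk}\partial_j\partial_k\zeta_i$ vanishes by antisymmetry, and the others are at most $C\e\|\nabla\zeta\|_{L^1}$.
\end{proof}

For the local estimates we regard functions on $\Omega$ as functions of $y=x/\e$, so that now $\nabla_y=\e\nabla$. We put
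\[
\|v\|_{m,\e}:=\max_{i=0,1}\ \sup_{y_0\in\R^d}\|v\|_{W^{m,6}(B_1(y_0)\cap\,\e^{-1}\Omega^i_\e)}.
\]
Let $X$ be the space of $v\in H^1_0(\Omega)$ with $\|v\|_X:=\|v\|_{2,\e}<\infty$. Let $\widehat X$ consist of the functionals given by a force in $L^6(\Omega)$ and a traction in $W^{5/6,6}(\partial\Omega^0_\e)$.

\begin{lemma}\label{L:local}
Let $\e$ be small, and let $A$ be symmetric with $\|A-\bar A(t)\|_{1,\e}\le\e^{1/2}$ for some $t\le T$.
\begin{enumerate}[(a)]
\item Inequality \eqref{garding} holds with $M$ independent of $\e$.
\item Let $v\in X$ and $h:=\dv_y(A\nabla_yv)$ in each phase. On the interfaces let $j$ be the trace of $(A\nabla_yv)n$ from the matrix minus $\e^2$ times its trace from the inclusions. Then
\[
\|v\|_{2,\e}\le C\Theta,\qquad\Theta:=\|h\|_{0,\e}+\|v\|_{0,\e}+\max_{\xi\in Z_\e}\|j\|_{W^{5/6,6}(\xi+\partial Y^0)}.
\]
\item If $\tau^{-2}\ge M$, the map $v\mapsto\tau^{-2}(v,\cdot)_H+(A\D v,\D\,\cdot)$ from $X$ to $\widehat X$ has an inverse, bounded in terms of $\e$ and $\tau$.
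\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ansatz}, $A-\LL$ is $O(\e^{1/2})$ in the matrix part of the norm $\|\cdot\|_{1,\e}$, and (E) applies uniformly on the inclusions.

(a) By \eqref{korn}, the matrix contributes at least $c\|\nabla v^1\|_{L^2(\Omega)}^2$ to $(A\D v,\D v)$. By (E) and Young's inequality, the inclusions contribute at least
\[
c\|\e\nabla v^0\|_{L^2}^2-C\|v^0\|_{L^2}^2-C\e^2\|\nabla v^1\|_{L^2}^2.
\]
Add the two bounds and use the second inequality in \eqref{korn}.

(b) Let $n_i$ be the part of $\|v\|_{2,\e}$ belonging to phase $i$. The interfaces and $\e^{-1}\partial\Omega$ are uniformly smooth and uniformly separated. Apply the local $W^{2,6}$ estimates \cite{ADN} for the constant tensor $\LL$, with traction data on the interfaces and zero displacement on $\e^{-1}\partial\Omega$. They give $n_1\le C(\Theta+\e^{1/2}n_1+\e^2n_0)$. In the inclusions, (E) gives $n_0\le C(\Theta+n_1)$. For small $\e$ the claim follows.

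(c) Part (a) bounds a solution in $H^1\subset L^6$, and part (b) then bounds it in $X$. This holds along the segment from $A$ to $\bar A(t)$, so by the method of continuity it suffices to prove surjectivity for $\bar A(t)$. This coefficient is smooth in each phase. For smooth data the Lax--Milgram solution is therefore smooth in each phase, by the usual argument with tangential difference quotients, which uses only \eqref{garding}. Thus the range is dense, and it is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $0<\tau\le\e$ with $\e$ small. By Lemma~\ref{L:local}(c), Lemma~\ref{L:ode} applies with $\sigma=\e^{3/4}$. Let $\varphi$ be the resulting solution and $e:=\varphi-\bar\varphi$. Suppose that
\begin{equation}\label{boot}
\|e\|_{2,\e}+\|\e\nabla\partial_te\|_{L^\infty}\le\e^{3/4}\qquad\text{for }t\le t_1.
\end{equation}
In Steps 1--5 we improve this bound. The error satisfies
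\begin{equation}\label{erroreq}
(P_\tau e,\zeta)_H+(\tilde A\D e,\D\zeta)=-\res(\zeta),\qquad\tilde A:=\int_0^1DS(\D\bar\varphi+s\D e)\,ds.
\end{equation}
By \eqref{boot}, Lemma~\ref{L:local} applies to $\tilde A$ and to $DS(\D\varphi)$, and both are $M$-admissible with $M$ independent of $\e$. In the matrix we also have $|\tilde A-\LL|+|\partial_t\tilde A|\le C\e^{3/4}$.

\step1 Bounds on all time derivatives.

Lemma~\ref{L:energy}(b) gives $\|\partial_t^k\varphi\|_V\le C_k$, and the same bounds hold for $\bar\varphi$. Hence
\begin{equation}\label{crude}
\|\partial_t^ke\|_V\le C_k,\qquad[\partial_t^ke]+[\partial_t^ke^1]\le C_k\e^{-d/2}.
\end{equation}
The power of $\e$ does not depend on $k$, so Lemma~\ref{L:interp}(a) applies in these norms.

\step2 Mean square estimate.

We first remove the boundary layer. Define $b(t)\in V^1_\e$ by $a_\e(b,\zeta)=-\res(\zeta^1)$ for all $\zeta\in H^1_0(\Omega)$. By \eqref{korn} and Lemmas~\ref{L:green} and~\ref{L:res},
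\[
\|\partial_t^kb\|_{H^1}\le C_k\e^{1/2},\qquad\|\partial_t^kb\|_{L^2}\le C[\partial_t^kb]\preceq\e.
\]
The function $e-b$ solves \eqref{erroreq} with the right-hand side
\[
-\res(\zeta^0)-(P_\tau b,\zeta)_H-\int_{\Omega^1_\e}(\tilde A-\LL)\nabla b:\nabla\zeta-\int_{\Omega^0_\e}\tilde A\,\e\nabla b:\e\nabla\zeta.
\]
In $V^*$, the time derivatives of these four terms are $O(\e)$, $\preceq\e$, $O(\e^{5/4})$ and $O(\e^{3/2})$, respectively. Lemma~\ref{L:energy}(a) gives $\|e-b\|_V\preceq\e$, and so $\|e\|_{L^2}\preceq\e$. Using \eqref{crude} and Lemma~\ref{L:interp}(a), we conclude that
\begin{equation}\label{mean}
\|P_\tau e\|_{L^2(\Omega)}\preceq\e,\qquad\|\nabla e\|_{L^2(\Omega^1_\e)}\le C\e^{1/2}.
\end{equation}

\step3 The matrix in every cell.

We read \eqref{erroreq} as a static problem for the perforated matrix:
\[
a_\e(e,\zeta)=-\res(\zeta)-(P_\tau e,\zeta)_H-\int_\Omega E:\nabla\zeta,\qquad
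E:=(1-\chi_\e)(\tilde A-\LL)\nabla e+\chi_\e\e^2\tilde A\nabla e.
\]
In the inclusions $|E|\le C\e$. In the matrix $|\tilde A-\LL|\le C\e(1+|\nabla e|)$, so $|E|\le C\e(1+|\nabla e|^2)$. By \eqref{boot} and \eqref{mean},
\[
\int_{\Omega^1_\e}|\nabla e|^6\le\|\nabla e\|_{L^\infty}^4\|\nabla e\|_{L^2(\Omega^1_\e)}^2\le C(\e^{-1/4})^4\,\e=C.
\]
Thus $\|E\|_{L^3}\le C\e$. Moreover $\|\zeta\|_{L^2}\le C\|\nabla\zeta\|_{L^{3/2}}$. By Lemma~\ref{L:res} and \eqref{mean}, the hypothesis of Lemma~\ref{L:green} holds with $\sigma\preceq\e$. Hence $[e^1]\preceq\e$, and by interpolation with \eqref{crude}
\begin{equation}\label{stiff}
[\partial_t^ke^1]+[\partial_t^kP_\tau e^1]\preceq\e\qquad\forall k.
\end{equation}

\step4 A single inclusion.

Fix $\xi\in Z_\e$, restrict \eqref{erroreq} to test functions supported in that inclusion, and rescale to $Y^0$. Then $e^0\in H^1_0(Y^0)$ satisfies
\[
\rho^0P_\tau e^0-\dv_y(\tilde A\nabla_ye^0)=-\res-\rho^0P_\tau e^1+\dv_y(\tilde A\nabla_ye^1).
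\]
By Lemma~\ref{L:res} and \eqref{stiff}, the time derivative of the right-hand side is $\preceq\e$ in $H^{-1}(Y^0)$. By (E), Lemma~\ref{L:energy}(a) applies with $V=H^1_0(Y^0)$. It gives $\|e^0\|_{H^1(Y^0)}\preceq\e$, uniformly in $\xi$. Therefore $[e]\preceq\e$, and by interpolation with \eqref{crude}
\begin{equation}\label{soft}
[\partial_t^ke]\preceq\e\quad\forall k,\qquad\|e\|_{0,\e}+\|P_\tau e\|_{0,\e}\le C\bigl([e]+[P_\tau e]\bigr)\preceq\e.
\end{equation}

\step5 Uniform estimate of the strain.

We apply Lemma~\ref{L:local}(b) to $e$ and $\tilde A$. In phase $i$ we have $\tilde A\nabla_ye=DW^i(I+\e\nabla\varphi)-DW^i(I+\e\nabla\bar\varphi)$. By the equation for $\varphi$, by \eqref{ansatz} and by Lemma~\ref{L:res},
\[
h=\rho^0P_\tau e+O(\e)\ \text{ in the inclusions},\qquad h=\e^2\rho^1P_\tau e+O(\e)\ \text{ in the matrix}.
\]
Since the traction of $\varphi$ is continuous,
\[
j=\bigl(\e^2DW^0(I+\e\nabla\bar\varphi)-DW^1(I+\e\nabla\bar\varphi)\bigr)n,
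\]
where each trace is taken from the corresponding phase. By \eqref{ansatz} this is $O(\e)$ in $C^1$. Hence $\|e\|_{2,\e}\preceq\e$ by \eqref{soft}. Now apply Lemma~\ref{L:interp}(b) to $e$ and $\nabla_ye$ in each phase, using \eqref{soft} again. We obtain
\begin{equation}\label{final}
\|e\|_{2,\e}+\|\partial_t^ke\|_{L^\infty}+\|\e\nabla\partial_t^ke\|_{L^\infty}\preceq\e\qquad\forall k.
\end{equation}

\step6 Proof of parts (a) and (b).

By \eqref{final}, the left-hand side of \eqref{boot} is at most $C\e^{7/8}$, with $C$ independent of $\e$, $\tau$ and $t_1$. It is continuous in time and vanishes at $t=0$. So for $\e\le\e_0$ the regularised solution exists on $[0,T]$ and satisfies \eqref{final} there.

Fix $\e$ and let $\tau\downarrow0$. The embedding $X\subset W^{1,\infty}(\Omega)$ is compact. By the Arzel\`a--Ascoli theorem and \eqref{LK}, a subsequence converges in $C^k([0,T];W^{1,\infty})$ for every $k$. By \eqref{P}, the limit gives a solution $u_\e$ of \eqref{micro}. Estimate \eqref{error} follows from \eqref{ansatz} and \eqref{final}, and it implies $\det\nabla u_\e\ge c>0$. A Lipschitz map with this property that equals the identity on $\partial\Omega$ is a homeomorphism of $\overline\Omega$, by \cite[Theorem 2]{Ball}.

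If another regular solution agrees with $u_\e$ up to some time, the two gradients are uniformly close slightly longer. Inequality \eqref{garding} survives small $L^\infty$ perturbations of $A$. Hence the difference solves a homogeneous linear problem with admissible coefficient, and it vanishes by Lemma~\ref{L:energy}(a).

\step7 Proof of part (c).

Suppose that $T_*\le T$. For each $T'<T_*$ and small $\e$ the given solutions coincide on $[0,T']$ with those just constructed. The points $(x,x/\e\bmod\Z^d)$ with $x\in\Omega^0_\e$ become dense in $\Omega\times Y^0$. So \eqref{error} with $k=0,1$ transfers the two assumed bounds to $I+\nabla_yg^0$ on $[0,T_*)$. This contradicts Theorem~\ref{T:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
The preceding proofs use the following information about the energies: $DW^i(I)=0$, the structure of $\LL$, and bounds on the derivatives and on the ellipticity constant near the values taken by the solution. In particular, Section~\ref{S:plimit} applies to the linear system. There Lemma~\ref{L:energy}(b) holds with $\lambda=0$ and (E) holds unconditionally, so the solution $g$ is global.

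Put $a:=m_\e/\e$ and $W^i_a(I+E):=a^{-2}W^i(I+aE)$. Then $x+m_\e\varphi$ solves \eqref{micro} exactly when $x+\e\varphi$ solves it with the energies $W^i_a$ and load $\e f$. On bounded sets, $W^i_a$ differs from its quadratic part by $O(a)$, with all derivatives, and its Hessian at $I$ does not depend on $a$. Step 3 of Section~\ref{S:plimit}, with $\bar g=g$ and $\delta=a$, gives solutions $g_a$ of \eqref{limit} for $W^0_a$ on $[0,T]$. They satisfy \eqref{pert}, and all their derivatives are bounded uniformly in $a$. The proof of Theorem~\ref{T:main} therefore applies to $g_a$ with $\e_0$ and all constants independent of $a$. Adding the two errors gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{T:gap}: band gaps}\label{S:pgap}

For $Q\in\mathrm O(3)$ and a vector field $G$ on $Y^0$ put $(Q\star G)(y):=QG(Q^Ty)$. The group $R_\alpha\star$ has the generator
\[
\mathcal JG:=\be_3\times G-\nabla G\,(\be_3\times y),
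\]
which is skew-symmetric with respect to the weight $\rho^0$.

\step1 The rotating cell problem.

By Assumption~\ref{A:sym}, the map $G\mapsto\dv DW^0(y,I+\nabla G)$ commutes with $Q\star$. Let $U\perp\be_3$. Then $g^1=R_{\omega t}U$ and $g^0=R_{\omega t}\star G$ solve the first equation in \eqref{limit} with $f=0$ exactly when
\begin{equation}\label{rot}
\omega^2\rho^0\mathcal J^2G-\dv DW^0(y,I+\nabla G)=\omega^2\rho^0U\ \text{ in }Y^0,\qquad G=0\ \text{ on }\partial Y^0.
\end{equation}
The linearisation at $G=0$ is the symmetric operator $\mathcal T_\omega:=\omega^2\rho^0\mathcal J^2-\dv(\LL^0\nabla\,\cdot)$. Its principal symbol is
\[
\LL^0(a\otimes b):(a\otimes b)-\omega^2\rho^0\bigl((\be_3\times y)\cdot b\bigr)^2|a|^2,
\]
which is positive for $\omega<\omega_s$ by \eqref{subsonic}. So $\mathcal T_\omega:C^{2,1/2}\cap H^1_0\to C^{1/2}$ is Fredholm of index zero. It is polynomial in $\omega$ and invertible at $\omega=0$. By the analytic Fredholm theorem, the set $\mathcal N$ where it is not invertible has no accumulation point in $[0,\omega_s)$.

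For $\omega\in\Lambda$ and $|U|\le s_0$ the implicit function theorem gives a unique small solution $G(\omega,U,\cdot)$ of \eqref{rot}, with $G(\omega,0,\cdot)=0$. If $s_0$ is small, then $G$ is smooth in all variables by elliptic regularity, and $(y,I+\nabla G)\in\mathcal U$.

\step2 The function $\beta$; proof of parts (a) and (b).

If $Q\be_3=\pm\be_3$, then $Q\star$ commutes with $\mathcal J^2$. By uniqueness, $G(\omega,QU,\cdot)=Q\star G(\omega,U,\cdot)$. In particular the field $g^0$ in \eqref{wave} equals $R_{\omega t}\star G(\omega,U,\cdot)$, so it solves the first equation in \eqref{limit}. The reflections of this kind that fix $U$ show that $\int\rho^0G\,dy$ is parallel to $U$. Therefore
\[
\bar\rho\,U+\int_{Y^0}\rho^0G(\omega,U,y)\,dy=\beta(\omega,|U|)U,\qquad
\beta(\omega,s):=\bar\rho+\frac1s\int_{Y^0}\rho^0G(\omega,s\be_1,y)\cdot\be_1\,dy.
\]
The last integral is smooth and odd in $s$, so $\beta$ is smooth and even. The second equation in \eqref{limit} now becomes \eqref{profile}, which proves (a).

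Write $G(\omega,s\be_1,\cdot)=sG_1+s^2G_2+s^3G_3+O(s^4)$. Then $\mathcal T_\omega G_1=\omega^2\rho^0\be_1$. Since $R_\alpha\star G_1=\omega^2\mathcal T_\omega^{-1}(\rho^0R_\alpha\be_1)$, differentiating twice in $\alpha$ gives $\mathcal J^2G_1=-G_1$. Testing with $\phi_j$ then yields $(\omega_j^2-\omega^2)\int\rho^0G_1\cdot\phi_j=\omega^2c_j$. By Parseval's identity, $\beta(\omega,0)=\beta_0(\omega)$.

For (b) take a smooth function $\vartheta(t,x)$ with values in $[0,1]$ that vanishes for $t\le0$ and near $\partial\Omega$, and equals one near $\{t\ge1\}\times\overline{\Omega'}$. The pair $g^1=\vartheta R_{\omega t}U$, $g^0=G(\omega,g^1,y)$ is regular for all times. Remark~\ref{R:any} supplies the load.

\step3 Proof of parts (c) and (d).

In (c), equation \eqref{profile} gives $(|U|^2)''\ge c^2|U|^2$ for some $c>0$. As $U$ is bounded, the maximum principle gives $|U(x_3)|^2\le|U(0)|^2e^{-cx_3}$ on $[0,\infty)$. Other half-lines are treated in the same way.

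The profile $U=sR_{-kx_3}\be_1$ solves \eqref{profile} exactly when $\mu_\ho k^2=\omega^2\beta(\omega,s)$. Since $\beta_0'(\omega_+)>0$, the first claim in (d) follows from the implicit function theorem applied to $\beta=0$. For $U=q(x_3)\be_1$, the quantity $\frac12\mu_\ho(q')^2+\omega^2\Pi(q)$ is conserved, where
\[
\Pi(q):=\int_0^q\beta(\omega,s)s\,ds=\tfrac12\beta_0(\omega)q^2+\tfrac18\partial_s^2\beta(\omega,0)q^4+O(q^6).
\]
Let $\beta_2>0$, and let $\omega<\omega_+$ be close to $\omega_+$. Then $\beta_0(\omega)$ is small and negative, so $\Pi$ has a simple zero $q_*\in(0,s_0)$ and is negative on $(0,q_*)$. The orbit through $(q_*,0)$ is homoclinic to the saddle point at the origin, and hence decays exponentially.

\step4 Examples.

Let $W$ be isotropic and satisfy (W1) and (W2). Take a non-zero radial function $0\le\vartheta\in C^\infty_c(Y^0)$ and $K\ge1$, and set
\[
\rho^0:=1+K\vartheta,\qquad W^0(y,F):=\rho^0(y)W(F).
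\]
Then $\omega_s$ does not depend on $K$. Let $\omega_-$ be the first pole of $\beta_0$. Fix $\zeta\in H^1_0(Y^0)$ with $\zeta\cdot\be_1\ge0$ and $\zeta=\be_1$ near the support of $\vartheta$. Its elastic energy does not depend on $K$. Expanding in the $\phi_j$ and using $\sum c_j^2=\int\rho^0\le CK$, we find
\[
cK\le\int_{Y^0}\rho^0\zeta\cdot\be_1\le\Bigl(\sum_j\frac{c_j^2}{\omega_j^2}\Bigr)^{1/2}\Bigl(\int_{Y^0}\LL^0\nabla\zeta:\nabla\zeta\Bigr)^{1/2}\le\frac{CK^{1/2}}{\omega_-}.
\]
So $\omega_-<\omega_s$ for large $K$. Neither $\mathcal N$ nor $\beta_0-\rho^1|Y^1|$ depends on $\rho^1$, and the latter tends to $-\infty$ as $\omega\downarrow\omega_-$. We can therefore choose $\omega_+\notin\mathcal N$ slightly above $\omega_-$, and then $\rho^1>0$ such that $\beta_0(\omega_+)=0$.

Finally, add $\nu|F^TF-I|^4$ to $W$ near $\SO(3)$, where $\nu\in\R$. This preserves (W1), (W2), $\mathcal N$, $\omega_+$, $G_1$ and $G_2$. It changes $\mathcal T_\omega G_3$ by $\nu\dv(\rho^0D\Phi(\nabla G_1))$, where $\Phi(E):=|E+E^T|^4$. At $\omega=\omega_+$ we have $\beta_2=\int\rho^0G_3\cdot\be_1=\omega_+^{-2}\int G_1\cdot\mathcal T_{\omega_+}G_3$, so $\beta_2$ changes by
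\[
-4\nu\,\omega_+^{-2}\int_{Y^0}\rho^0\,\Phi(\nabla G_1)\,dy.
\]
The integral is positive by Korn's inequality, because $G_1\ne0$. Hence $\beta_2$ takes every real value as $\nu$ varies.\qed

\end{document}
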